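\documentclass[twocolumn]{aastex631}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\rate}{\mathcal{R}}
\newcommand{\Tmin}{T_\mathrm{min}}

\shorttitle{Exact limits on cosmological mass growth}

\begin{document}

\title{Cosmological mass growth in merging binaries: exact limits from the mass and redshift distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compact objects whose masses grow with the scale factor as $a^k$ have been proposed as the source of the heaviest gravitational wave mergers, on the evidence of a simulated population with $k=0.5$.
We solve this model for an arbitrary birth population and prove three restrictions on the mass and redshift distribution of its mergers.
Suppose that birth separations are log-uniform or favor wider orbits, with uncoupled inspiral times above $50$~Myr.
Then at least $90\%$ of the GWTC-4.0 population posterior cannot be reproduced with any $k\geqslant0.22$, whatever the birth masses and formation history.
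The previous limit for log-uniform inspiral times is $k<1.1$, and the best parametric limit is $k<0.48$.
Above the pair instability mass we find a necessary and sufficient condition for a distribution to be attainable.
With such separations, the fitted distribution fails it for every $k$.
A third inequality allows steeply falling separation distributions, and excludes $k\leqslant0.63$ as the origin of the fitted mass gap population if binary formation peaks after $z=5$.
\end{abstract}

\keywords{Astrophysical black holes (98), Compact objects (288), Cosmological evolution (336), Gravitational wave astronomy (675)}

\section{Introduction}
\label{sec:intro}
The LIGO--Virgo--KAGRA (LVK) network has now observed more than $250$ binary black hole (BH) mergers \citep{gwtc5}.
Their rate increases with redshift, and their mass spectrum declines steeply above about $35M_\odot$ \citep{gwtc4}.
The spectrum does not end near $45M_\odot$, where the pair instability is expected to cut off stellar remnants \citep{farmer19}.
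GW190521 and GW231123 lie well beyond this mass \citep{gw190521,gw231123}.
Repeated mergers are the most studied explanation \citep[see][]{gerosa21}.

Another possibility is that the remnants gain mass as the Universe expands \citep{faraoni07,cw19,croker20}.
\citet[][hereafter C21]{c21} described such cosmologically coupled compact objects (C3O) by the law $m\propto a^k$.
They evolved one synthetic population of isolated binaries and found qualitative agreement with the observed masses and redshifts at $k=0.5$.
They also cautioned that the preferred $k$ depends on the input population.
The values $k=1$ \citep{cadoni23} and $k\simeq3$ \citep{farrah23} have since been advocated on other grounds.

Several tests followed.
Old Galactic BHs, combined with a minimum birth mass, disfavor $k=3$ \citep{rodriguez23,andrae23}.
Pulsar timing gives $k\leqslant3.95$ for one BH candidate \citep{croker26}.
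\citet{ghodla23} found the merger time of a circular C3O binary, and showed with a second synthetic population that $k=3$ overproduces mergers.
\citet{amendola24} required birth masses above $2M_\odot$ and obtained $k<1.1$ at $2\sigma$ for log-uniform inspiral times corrected for the coupling.
The tightest limit known to us is $k<0.48$ at $95\%$ credibility, from $259$ mergers \citep{wu26}.
That analysis uses parametric birth masses, spins, and formation rates, together with delays of $0.1$--$5$~Gyr that are assigned independently of the orbital evolution.

Each of these merger tests specifies something about the birth masses.
This leaves open whether some other birth population would allow a larger coupling.
For uncoupled BHs, it is known that a steeply evolving merger rate disfavors long delays and constrains the formation history \citep{fk21,fvs23}.
We turn that observation into exact inequalities for C3Os.

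In this paper, we determine what the C21 model can produce when the birth masses and formation history are left free.
We express the merger rate through two quantities that each binary carries from birth to merger.
We then prove three restrictions on this rate and compare them with the published LVK population fit.
No simulation is involved, and the few integrals required are evaluated by hand.

\section{Model}
\label{sec:model}
We use the dynamics of C21 with $k\geqslant0$.
A binary forms at time $t_i$ and scale factor $a_i$, with primary mass $m_0$.
Thereafter
\begin{align}
m=m_0\,(a/a_i)^k,
\label{eqn:growth}
\end{align}
and the mass ratio $q$ is constant.
The angular momentum $L$ and eccentricity $e$ obey the equations of \citet{peters64} with the instantaneous masses.

Let $T$ be the inspiral time that the newborn binary would have without coupling.
At fixed $(L,e,q)$ the semi-major axis scales as $R\propto m^{-3}$.
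The rates $\dd L/\dd t\propto m^{9/2}R^{-7/2}$ and $\dd e/\dd t\propto m^3R^{-4}$ therefore both scale as $m^{15}$.
The binary follows its uncoupled track in $(L,e)$, faster by the factor $(a/a_i)^{15k}$.
It merges at the time $t$ given by
\begin{align}
\Theta(t)=\Theta(t_i)+a_i^{15k}\,T,\qquad
\Theta(t):=\int_0^t a^{15k}\,\dd t'.
\label{eqn:clock}
\end{align}
For circular orbits, this is Equation~(20) of \citet{ghodla23}.

The background is flat $\Lambda$CDM with $a=1$ today.
We take $\Omega_m=0.3065$ and $H_0^{-1}=14.40$~Gyr \citep{planck16}, and neglect radiation.
Define
\begin{align}
\theta:=\frac{\Theta}{a^{15k}}=\int_0^\infty\frac{e^{-15kx}\,\dd x}{H(ae^{-x})},
\qquad
\eta:=\frac{\dd\ln\theta}{\dd\ln a}.
\end{align}
Differentiation under the integral shows that $\eta$ is a weighted average of $-\dd\ln H/\dd\ln a$ over earlier epochs.
That quantity is $3/2$ times the matter fraction, so for $a\leqslant1$
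\begin{align}
\tfrac32\Omega_m\leqslant\eta<\tfrac32 .
\label{eqn:eta}
\end{align}
In particular, $\theta$ increases with time.

Let $B(m_0,a_i,T)\geqslant0$ be the comoving density of binaries born per unit $\ln m_0$, $\ln a_i$, and $T$, summed over $q$ and $e$.
We allow bursts and sharp mass features, and we do not assume that $B$ factorizes.
We say that the population has \emph{slope at most} $\beta>0$ if
\begin{align}
T^\beta B(m_0,a_i,T)\ \text{ is non-decreasing in } T.
\label{eqn:slope}
\end{align}
This is required only for those $T$ that lead to a merger by today.
Because $T\propto R^4$, it holds if the distribution of $\ln R$ at fixed $(m_0,a_i,q,e)$ falls no faster than $R^{-4(\beta-1)}$.
The case $\beta=1$ contains the log-uniform law $B\propto1/T$, with any inner edge, and every law that gives increasing weight to wider orbits.

\section{Methods}
\label{sec:methods}
Let $\rate(m,t)$ be the merger rate per unit comoving volume, source frame time, and $\ln m$.
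By Equations~(\ref{eqn:growth}) and (\ref{eqn:clock}), the merger parameters $(m,t)$ are tied to the birth parameters by
\begin{align}
\mu&:=m\,a^{-k}=m_0\,a_i^{-k},\\
Q&:=m^{15}\theta(t)=m_0^{15}\,[T+\theta(t_i)].
\label{eqn:Q}
\end{align}
At fixed $\mu$, we regard $\rho:=\rate/a^{15k}$ as a function of $\Theta$.
It counts mergers per unit $\Theta$.
Since $\dd T=a_i^{-15k}\dd\Theta$ for a given birth time,
\begin{align}
\rho(\Theta)=\int_{a_i<a}\frac{\dd\ln a_i}{a_i^{15k}}\,
B\!\left(\mu a_i^k,\,a_i,\,\frac{\Theta-\Theta_i}{a_i^{15k}}\right),
\label{eqn:rho}
\end{align}
where $\Theta_i:=\Theta(t_i)$.
For $k>0$ we may integrate over $m_0$ instead, with $a_i=(m_0/\mu)^{1/k}$:
\begin{align}
\theta\,\rate=\frac{Q}{k}\int_{m_0<m}\frac{\dd\ln m_0}{m_0^{15}}\,
B\!\left(m_0,\,a_i,\,\frac{Q}{m_0^{15}}-\theta(t_i)\right).
\label{eqn:solution}
\end{align}
These expressions solve the model for every input population.
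Comparing mergers at equal $\mu$ eliminates the formation history.
Comparing them at equal $Q$ almost eliminates the separations.

Our first restriction limits how quickly the rate can fall with time at fixed $\mu$.
It holds at all masses.

\medskip\noindent\textbf{Proposition 1.}
\emph{Suppose that $B$ has slope at most $\beta$ and vanishes for $T<\Tmin$, where $\Tmin>0$.
Fix $\mu$ and times $\Tmin<t_1<t_2$, and let $W:=\Theta_2-\Theta_1$.
Let $t_b$ be the birth time of a binary with $T=\Tmin$ that merges at $t_1$, and let $\delta_1:=a_b^{15k}\Tmin$.
If $\rho(\Theta_2)=0$, then $\rho$ vanishes on $[\Theta_1,\Theta_2]$.
Otherwise}
\begin{multline}
\int_0^W\left[\frac{\rho(\Theta_2-u)}{\rho(\Theta_2)}-1\right]
\left(\frac uW\right)^{\beta-1}\frac{\dd u}{u}\\
\leqslant\frac{(1+W/\delta_1)^{\beta-1}-1}{\beta-1}.
\label{eqn:main}
\end{multline}
\emph{For $\beta=1$ the right side is $\ln(1+W/\delta_1)$.
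The bound is attained.}

\medskip\noindent\emph{Proof.}
A non-decreasing function that vanishes below $\Tmin$ is a positive superposition of unit steps at points $T_0\geqslant\Tmin$.
Apply this to $T^\beta B$ in Equation~(\ref{eqn:rho}).
Then $\rho$ is a positive superposition of the functions
\begin{align}
r(\Theta)=\begin{cases}(\Theta-\Theta_i)^{-\beta}, & \Theta\geqslant\Theta_s,\\ 0, & \Theta<\Theta_s,\end{cases}
\label{eqn:ray}
\end{align}
with $\Theta_s:=\Theta_i+a_i^{15k}T_0$.
Terms with $\Theta_s>\Theta_2$ vanish on $[\Theta_1,\Theta_2]$, and all others are positive at $\Theta_2$.
This proves the first claim.

For a term with $\Theta_s\leqslant\Theta_2$, put
\begin{align}
\delta&:=\max(\Theta_s,\Theta_1)-\Theta_i,\nonumber\\
w&:=\Theta_2-\max(\Theta_s,\Theta_1)\leqslant W.
\end{align}
If $t_i\geqslant t_b$, then $\delta\geqslant a_i^{15k}\Tmin\geqslant\delta_1$.
If $t_i<t_b$, then $\delta\geqslant\Theta_1-\Theta(t_b)=\delta_1$.
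So $\delta\geqslant\delta_1$ in both cases.

With $Y:=w+\delta$, the ratio $r(\Theta_2-u)/r(\Theta_2)$ equals $[Y/(Y-u)]^\beta$ for $u\leqslant w$ and vanishes for $u>w$.
Now
\begin{align}
\frac{\dd}{\dd u}\left(\frac{uY}{Y-u}\right)^{\beta-1}
=(\beta-1)\left(\frac{Y}{Y-u}\right)^{\beta}u^{\beta-2}.
\end{align}
The difference $[uY/(Y-u)]^{\beta-1}-u^{\beta-1}$ is $O(u^\beta)$, so the endpoint $u=0$ contributes nothing.
For this term, the left side of Equation~(\ref{eqn:main}) is therefore
\begin{align}
\frac{y^{\beta-1}-1}{\beta-1},\qquad
y:=\frac wW\left(1+\frac w\delta\right)\leqslant1+\frac W{\delta_1},
\end{align}
or $\ln y$ when $\beta=1$.
This increases with $y$, so every term obeys the bound.

After multiplication by $\rho(\Theta_2)$, Equation~(\ref{eqn:main}) is linear in $\rho$, and so it holds for the superposition.
The integrations may be exchanged because the bracket for each term is at most $(1+u/\delta_1)^\beta-1$, which is integrable against $u^{\beta-2}$.
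A single burst at $t_b$, with $B\propto T^{-\beta}$ above $\Tmin$, has $w=W$ and $\delta=\delta_1$.
It gives equality. \hfill$\square$

\medskip
For $\beta<1$ and $\Tmin\to0$, Equation~(\ref{eqn:main}) reduces to the classical positivity condition for Abel's equation, written with Marchaud's fractional derivative \citep{samko93}.
The finite $\Tmin$ extends it to the astrophysical case $\beta\geqslant1$.

Now suppose that no primary is born above a mass $m_c$.
Heavier mergers are then due entirely to growth, and their possible distributions can be characterized completely.

\medskip\noindent\textbf{Proposition 2.}
\emph{Let $k>0$.
For each $\mu$, let $\Theta_c$ be the value of $\Theta$ when $\mu a^k=m_c$.
A rate $\rate\geqslant0$ on $m>m_c$ is produced by some population with $m_0\leqslant m_c$ and slope at most $\beta$ if and only if, for each $\mu$,}
\begin{align}
(\Theta-\Theta_c)^\beta\rho(\Theta)\ \text{ \emph{is non-decreasing for} }\Theta>\Theta_c.
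\label{eqn:iff}
\end{align}

\noindent\emph{Proof.}
The condition $m_0\leqslant m_c$ means that $\Theta_i\leqslant\Theta_c$.
The ratio $(\Theta-\Theta_c)/(\Theta-\Theta_i)$ is then non-decreasing.
Every term of the form (\ref{eqn:ray}) thus satisfies Equation~(\ref{eqn:iff}), and so does $\rho$.

Conversely, let $\delta_\mathrm{D}$ be the Dirac function and choose
\begin{align}
B=k\,\delta_\mathrm{D}\!\left(\ln\frac{m_0}{m_c}\right)a_i^{15k}\,
\rho\big(\Theta_i+a_i^{15k}T\big),
\label{eqn:inverse}
\end{align}
with $\rho$ evaluated at $\mu=m_ca_i^{-k}$.
Substitution into Equation~(\ref{eqn:rho}) returns $\rho$.
Here $\Theta_i=\Theta_c$, so Equation~(\ref{eqn:slope}) is equivalent to Equation~(\ref{eqn:iff}). \hfill$\square$

\medskip
Define the local slopes $\alpha$ and $\kappa$ by
\begin{align}
1-\alpha:=\frac{\partial\ln\rate}{\partial\ln m},\qquad
\kappa:=\frac{\partial\ln\rate}{\partial\ln(1+z)}.
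\end{align}
At fixed $\mu$ we have $-\dd\ln\rho/\dd\ln a=\kappa+k(\alpha+14)$ and $\dd\ln\Theta/\dd\ln a=15k+\eta$.
For a smooth positive rate, Equation~(\ref{eqn:iff}) therefore reads
\begin{align}
\beta\geqslant\left(1-\frac{\Theta_c}{\Theta}\right)\frac{\kappa+k(\alpha+14)}{\eta+15k}.
\label{eqn:beta}
\end{align}
Because $\theta$ increases, $0<\Theta_c/\Theta\leqslant(m_c/m)^{15}$.
The prefactor is very close to one except just above $m_c$.

The last restriction allows the separation distribution to fall arbitrarily steeply.
It uses instead the fact that the heaviest mergers must have formed early.

\medskip\noindent\textbf{Proposition 3.}
\emph{Let $k>0$ and $m_0\leqslant m_c$.
Suppose that, for births at redshifts above $z_p$, $B$ is non-decreasing in $a_i$ and non-increasing in $T$.
In the region}
\begin{align}
z<z_p,\qquad m>m_c\left(\frac{1+z_p}{1+z}\right)^k,
\label{eqn:region}
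\end{align}
\emph{the product $\theta\rate$ is non-decreasing in time at fixed $Q$.
Where the rate is smooth and positive, with $\alpha>-14$,}
\begin{align}
\kappa\leqslant\frac{\eta\,(\alpha+14)}{15}<\frac{\alpha+14}{10}.
\label{eqn:kappa}
\end{align}

\noindent\emph{Proof.}
In this region, the integral in Equation~(\ref{eqn:solution}) runs over all $m_0\leqslant m_c$, and every contributing birth precedes $z_p$.
Advance $t$ at fixed $Q$.
Then $\theta$ increases, so $m$ and $\mu$ decrease.
For each $m_0$, the birth epoch $a_i=(m_0/\mu)^{1/k}$ moves later and $T=Q/m_0^{15}-\theta(t_i)$ decreases.
Neither change can lower $B$, which proves the first claim.
Along the same curve $\dd\ln m/\dd\ln a=-\eta/15$, so
\begin{align}
0\leqslant\frac{\dd\ln(\theta\rate)}{\dd\ln a}=\eta-\kappa+\frac{\eta\,(\alpha-1)}{15}.
\end{align}
Equation~(\ref{eqn:eta}) completes the proof. \hfill$\square$

\medskip
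The condition on $T$ is used only for $T\geqslant[(m/m_c)^{15}-1]\theta$.
It asks that the distribution of $\ln R$ for these wide binaries not rise faster than $R^4$.
The condition on $a_i$ holds if the formation rate per unit time, at each $m_0$ and $T$, is still increasing until $z_p$.

\section{Results}
\label{sec:results}
The fiducial LVK fit to GWTC-4.0 \citep{gwtc4} multiplies a fixed mass spectrum by a power of $1+z$.
Above the feature near $35M_\odot$, it takes the form
\begin{align}
\rate&\propto m^{1-\alpha}(1+z)^\kappa,\nonumber\\
\alpha&=4.5^{+1.6}_{-1.3},\qquad \kappa=3.2^{+0.9}_{-1.0},
\label{eqn:fit}
\end{align}
with $90\%$ credible intervals.
We use this form for $m\geqslant50M_\odot$ and $0\leqslant z\leqslant1$.
As in C21, we ask whether isolated C3O binaries can supply the whole rate.
Each of $\kappa\geqslant2.2$, $\alpha\geqslant3.2$, and $\alpha\leqslant6.1$ has posterior probability $95\%$.
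Any two of them hold together with probability at least $90\%$.

We first apply Proposition~1 with $\beta=1$, taking $t_1$ at $z=1$ and $t_2$ today.
Our reference value is $\Tmin=50$~Myr, as in \citet{amendola24}.
No limit is placed on birth masses.
We follow the line of constant $\mu$ through $50M_\odot$ at $z=1$.
Today it reaches $58M_\odot$ for $k=0.22$, and $100M_\odot$ for $k=1$.
Any steepening or cutoff of the spectrum at higher mass only strengthens the result.

Write $x:=\ln(1+z)$, $X:=\ln2$, $E:=H/H_0$, and
\begin{align}
\lambda&:=15k,\qquad \gamma:=\kappa+k(\alpha-1),\nonumber\\
U(x)&:=\int_0^x\frac{e^{-\lambda x'}}{E(x')}\,\dd x'.
\end{align}
Then $u=U/H_0$ and $\rho\propto e^{(\gamma+\lambda)x}$.
Equation~(\ref{eqn:clock}) gives $t_1-t_b\leqslant\Tmin$, and during this interval $H<H_*:=0.125~\mathrm{Gyr}^{-1}$.
Hence $\ln(1/a_b)\leqslant X+H_*\Tmin$.
Equation~(\ref{eqn:main}) therefore requires $I\leqslant C$, where
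\begin{align}
I&:=\int_0^X\frac{e^{\gamma x}-e^{-\lambda x}}{E\,U}\,\dd x,
\label{eqn:I}\\
C&:=\ln\left[1+\frac{U(X)\,e^{\lambda(X+H_*\Tmin)}}{H_0\Tmin}\right].
\label{eqn:C}
\end{align}

\begin{table}[t]
\centering
\caption{Evaluation of Equation~(\ref{eqn:I}) for $k=0.22$, $\kappa=2.2$, and $\alpha=3.2$, so that $\lambda=3.3$ and $\gamma=2.684$. The values of $U$ follow from the third column by Simpson's rule.\label{tab:nodes}}
\begin{tabular}{ccccc}
\hline\hline
$8x/X$ & $E$ & $e^{-\lambda x}/E$ & $U$ & Integrand\\
\hline
0 & 1.0000 & 1.0000 & 0      & 5.984\\
1 & 1.0445 & 0.7193 &        & \\
2 & 1.0995 & 0.5134 & 0.1268 & 7.371\\
3 & 1.1670 & 0.3634 &        & \\
4 & 1.2492 & 0.2551 & 0.1910 & 9.290\\
5 & 1.3482 & 0.1776 &        & \\
6 & 1.4668 & 0.1226 & 0.2224 & 11.82\\
7 & 1.6076 & 0.0841 &        & \\
8 & 1.7736 & 0.0572 & 0.2373 & 15.03\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:nodes} lists the integrand for $k=0.22$, at the lower ends of both credible intervals.
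Simpson's rule gives $I=6.72$, whereas $C=\ln688=6.53$.
The cruder midpoint and trapezoid rules on the same nodes give $6.65$ and $6.76$, so quadrature error does not affect the comparison.
The inequality is violated.
Because $I$ increases with $\kappa$ and $\alpha$, it is also violated for larger values of either slope.

The violation persists at every larger $k$.
To see this, let $\bar x:=-\partial\ln U/\partial\lambda=U^{-1}\int_0^x x'\,\dd U(x')$.
Since $U(x')\leqslant x'$, we have $U/2\leqslant\bar x\leqslant x$.
At fixed $\kappa$ and $\alpha\geqslant1$,
\begin{align}
\frac{\dd I}{\dd\lambda}
&=\int_0^X\frac{e^{\gamma x}\left[\frac{\alpha-1}{15}x+\bar x\right]+e^{-\lambda x}(x-\bar x)}{E\,U}\,\dd x\nonumber\\
&\geqslant\left(\frac{\alpha-1}{15}+\frac12\right)\int_0^X\frac{e^{\gamma x}}{E}\,\dd x .
\end{align}
The function $\ln E$ is convex in $x$, so $E\leqslant e^{0.83x}$ on $[0,X]$.
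For $\alpha\geqslant3.2$ and $\gamma\geqslant2.2$, it follows that
\begin{align}
\frac{\dd I}{\dd\lambda}\geqslant0.646\,\frac{2^{1.37}-1}{1.37}>0.74 .
\end{align}
On the other hand, $\dd C/\dd\lambda\leqslant X+H_*\Tmin<0.70$.
Thus $I-C$ increases with $k$.
Any fit with $\kappa\geqslant2.2$ and $\alpha\geqslant3.2$ can be reproduced only if
\begin{align}
\boxed{k<0.22.}
\label{eqn:limit}
\end{align}
This holds for every formation history and every birth mass function, including those that evolve with redshift.

\begin{table}[t]
\centering
\caption{The test $I\leqslant C$ for other inputs, evaluated on the nodes of Table~\ref{tab:nodes}. Each row with $I>C$ excludes the listed $k$ and all larger values.\label{tab:cases}}
\begin{tabular}{ccccccc}
\hline\hline
$\kappa$ & $\alpha$ & $\Tmin$/Myr & $k$ & $U(X)$ & $I$ & $C$\\
\hline
3.2 & any & 50 & 0      & 0.550 & 3.73 & 5.07\\
3.2 & 4.5 & 50 & $1/15$ & 0.410 & 5.72 & 5.47\\
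2.2 & 3.2 & 50 & 0.22   & 0.237 & 6.72 & 6.53\\
2.2 & 3.2 & 5  & $1/3$  & 0.175 & 9.98 & 9.69\\
1.6 & 3.2 & 50 & $1/3$  & 0.175 & 7.69 & 7.42\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:cases} shows the dependence on the inputs.
At the median slopes, uncoupled BHs pass the test and the limit is $k<0.07$.
The limit remains below $1/3$ if $\Tmin$ is reduced tenfold, or if $\kappa$ is only half its median value.

We next ask whether growth can populate the mass gap.
Take $m_c=45M_\odot$, as in C21, and evaluate Equation~(\ref{eqn:beta}) at $m=90M_\odot$.
Using $\eta<3/2$, we find for every $k>0$ that
\begin{align}
\beta>(1-2^{-15})\min\left(\frac{2\kappa}{3},\frac{\alpha+14}{15}\right)>1.14,
\label{eqn:nok}
\end{align}
where the last step assumes $\kappa\geqslant2.2$ and $\alpha\geqslant3.2$.
So \emph{no coupling strength} reproduces the fitted gap population from separations that are log-uniform or favor wider orbits.
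This conclusion involves neither $\Tmin$ nor the formation history.
It needs the slopes at only one redshift.

Proposition~2 also says what would succeed.
At $k=0.5$ and the median slopes, $\kappa+k(\alpha+14)=12.45$.
By Equation~(\ref{eqn:eta}), $\eta+15k$ lies between $7.95$ and $9$.
The fitted distribution is therefore unattainable with $\beta\leqslant1.38$.
It is reproduced exactly, by Equation~(\ref{eqn:inverse}), with $\beta=1.57$.
The distribution of $\ln R$ at birth must somewhere fall faster than $R^{-1.5}$.

Proposition~3 restricts this remaining option.
For $\alpha\leqslant6.1$, Equation~(\ref{eqn:kappa}) requires $\kappa<2.01$, which contradicts $\kappa\geqslant2.2$.
The fit therefore cannot hold anywhere in the region (\ref{eqn:region}).
If it holds at $90M_\odot$ and $z=1$, then
\begin{align}
k\geqslant\frac{\ln2}{\ln[(1+z_p)/2]}.
\label{eqn:lower}
\end{align}
Cosmic star formation peaks near $z=2$ \citep{madau17}, and metal-poor progenitors form earlier.
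Taking $z_p=5$ to allow for this excludes $k\leqslant0.63$, however steeply the separations fall.
Taking $z_p=10$ excludes $k\leqslant0.40$.

\section{Discussion}
\label{sec:discussion}
The upper limit on $k$ has a simple origin.
Without coupling, the merger rate of a log-uniform cohort fades as the inverse of its age.
With coupling, it is proportional to $a^{15k}/(\Theta-\Theta_i)$, which never drops below $(15k+\eta)H$.
Each cohort keeps merging while it moves to higher mass.
The many mergers at $z\simeq1$ then imply more heavy mergers today than the fit contains.
This argument uses only mergers, which is why the birth masses drop out.

Equation~(\ref{eqn:limit}) is five times lower than the limit of \citet{amendola24}, which used the log-uniform law with GWTC-3, and it needs no minimum birth mass.
It is about half the limit of \citet{wu26}, and it needs no model of birth masses, spins, or formation history.
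Our hypotheses do not contain theirs, however.
They allow delay distributions as steep as the inverse square, truncated at $5$~Gyr, and Equation~(\ref{eqn:limit}) does not apply to those.
Some assumption about the separations or the formation history is unavoidable.
Equation~(\ref{eqn:inverse}) shows that, without one, any $k>0$ can reproduce any distribution above $m_c$.

The three propositions are exact within the C21 dynamics.
The numerical limits are statements about the LVK parametric posterior, and are not a new likelihood analysis of the events.
They inherit its assumption that one value of $\kappa$ applies at all masses and throughout $0\leqslant z\leqslant1$.
We have used the GWTC-4.0 slopes; those of GWTC-5.0 and later catalogs can be inserted directly into Equations~(\ref{eqn:beta}), (\ref{eqn:kappa}), and (\ref{eqn:I}).
The limits need not hold if another formation channel supplies much of the rate.
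We have also not checked whether the particular synthetic population of C21 satisfies our monotonicity conditions.

C21 found that one simulated C3O population resembles the observed mergers.
We have characterized the distributions above the maximum birth mass that any population with a given separation slope can produce.
For $k=0.5$ to explain the fitted gap population, wide binaries must be much scarcer than the log-uniform law predicts, and the conditions of Proposition~3 must fail at $z>5$.
If growth does fill the gap under those conditions, the heaviest mergers must obey $\kappa<(\alpha+14)/10$.
A separate measurement of the redshift evolution near $90M_\odot$ would test this prediction directly.

\end{document}
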